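\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dcon}{d_{\mathrm{con}}}
\newcommand{\dcut}{d_{\mathrm{cut}}}
\newcommand{\GrLCS}{\mathrm{Gr}^\bullet_{\mathrm{LCS}}\,}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
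\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Stable Koszulness of the Torelli Lie algebra]{An elementary proof that the Torelli Lie algebra is stably Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupers and Randal-Williams that the graded Lie algebra of the genus $g$ Torelli group is Koszul in weight at most $g/3$. It uses the Torelli group only in weights one and two. Its main step is an induction which deletes a vertex from a graph.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\ft_{g,1}$ for the Malcev Lie algebra of the Torelli group of $\Sigma_{g,1}$, the compact oriented genus $g$ surface with one boundary circle. Its lower central series gives a graded Lie algebra $\GrLCS\ft_{g,1}$, whose grading is called the \emph{weight}. A Lie algebra $\fg$ graded by positive weights is \emph{Koszul in weight $\leq W$} if the weight $w$ part $H_p(\fg)_w$ of its homology vanishes whenever $p\neq w$ and $w\leq W$. Our purpose is to give an elementary proof of the following theorem of Kupers and Randal-Williams \cite[Theorem A]{KRW}.

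\begin{atheorem}\label{athm:main}
For every $g$, $\GrLCS\ft_{g,1}$ is Koszul in weight $\leq g/3$.
\end{atheorem}

The versions for closed and pointed surfaces, and for relative completions, follow from this one; see Section \ref{sec:variants}.

There are two approaches to this theorem in the literature. Both rely on Hain's theorem that $\GrLCS\ft_{g,1}$ is quadratically presented \cite{Hain}, which is proved by Hodge theory. Kupers and Randal-Williams combine it with results on diffeomorphism groups of high-dimensional manifolds and with embedding calculus. Felder, Naef, and Willwacher \cite{FNW}, who treat the relative completions, take a shorter route by quoting a vanishing theorem for graph homology (see also \cite[Section 7.2.2]{KRW}). That theorem is due to Chan, Galatius, and Payne \cite[Theorem 1.6]{CGP}, and extends one of Willwacher \cite{Willwacher}. They obtain it by identifying graph homology with the top-weight cohomology of moduli spaces of curves, and then applying Harer's calculation of the virtual cohomological dimension of mapping class groups \cite{Harer}.

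We keep the graphs and dispense with these inputs. The vanishing that is needed is proved directly in Section \ref{sec:contract}, and no presentation of $\GrLCS\ft_{g,1}$ is assumed. Beyond elementary homological algebra we quote only three things, all stated in Section \ref{sec:prelim}: the description of symplectic derivations by trees, the weight $1$ and $2$ parts of $\GrLCS\ft_{g,1}$, and the fundamental theorems of symplectic invariant theory.

The proof proceeds by way of the Johnson homomorphism $\tau\colon\GrLCS\ft_{g,1}\to\fh_{g,1}$ to the Lie algebra of symplectic derivations. It therefore also gives the following theorem of Naef and Willwacher \cite[Theorem 1]{NW}, which sharpens \cite[Theorem B]{KRW}.

\begin{atheorem}\label{athm:johnson}
The map $\tau$ is injective in each weight $w\leq g/3$ other than $w=2$.
\end{atheorem}

\noindent\textbf{Outline of proofs.} We work with an algebra $\cF$ of graphs, whose differential contracts edges and cuts them.
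\begin{enumerate}[(1)]
\item \emph{Contract edges.} Trees of weight $w$ have homology only in degree $w-1$, and the other connected graphs only in degrees $\geq w$. For the latter claim, we discard the graphs having a separating vertex, sum over the choice of a vertex, and delete it. What remains is connected and has smaller weight, so induction applies.
\item \emph{Cut edges.} In weight $\leq g/3$, invariant theory shows that the homology of $\cF$ lies in degree $0$, and that its invariant class $\theta$ of weight $2$ is not a zerodivisor.
\item \emph{Count components.} By (1) and (2), filtering $\cF$ by the number of components produces a Lie subalgebra of $\fh_{g,1}$ which is Koszul in this range, as is its central extension by $\theta$. This extension agrees with $\GrLCS\ft_{g,1}$ in weights $1$ and $2$, and Koszulness then forces them to agree in the whole range.
\end{enumerate}

\begin{remark*}\
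\begin{enumerate}[(i)]
\item The algebra $\cF$ is the Chevalley--Eilenberg complex of the dg Lie algebra $\mathsf{GC}_{(g),1}$ of \cite{FNW}, and is related to the red-and-black complexes of \cite[Section 6.1]{KRW}. The two-colour argument in Step (2) appears in both papers, and the use of a non-zerodivisor comes from \cite[Section 4.5]{KRW}. The observation that the bounds in Step (1) give an embedding into $\fh_{g,1}$ is from \cite{NW}.
\item Each move in Step (1) has a precedent. Discarding graphs with cut vertices is due to Conant, Gerlits, and Vogtmann \cite{CGV}; for graphs with legs see \cite[Theorem 1.1]{CGP}. The weighted sum over vertices is modelled on the transfer of \cite{TW,CGP}. Turning the edges at a vertex into legs is used in \cite{KWZ}. What we believe to be new is that these moves together prove the vanishing theorem by induction, and that Theorem \ref{athm:main} then follows without Hain's presentation.
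\end{enumerate}
\end{remark*}

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We work over $\bQ$. A subscript $w$ denotes the part of weight $w$, duals are taken one weight at a time, and all filtrations of complexes will be finite in each weight. Let $H=H_1(\Sigma_{g,1};\bQ)$, with intersection form $\omega\in H^\vee\otimes H^\vee$, and let $\Sp$ be the algebraic group preserving $\omega$. We abbreviate $\ft=\GrLCS\ft_{g,1}$ and $\fh=\fh_{g,1}$. By construction $\ft$ is generated by $\ft_1$.
\end{notation}

\subsection{The Johnson homomorphism}\label{sec:johnson}
The Lie algebra $\fh$ consists of the derivations of positive weight of the free Lie algebra on $H$ which kill the symplectic element. We use its standard description by trees \cite{Kontsevich,Levine,CV}. The space $\fh_w$ is spanned by trivalent trees with $w$ vertices, a cyclic order at each vertex, and legs labelled by $H$, modulo multilinearity, antisymmetry in each cyclic order, and the IHX (or Jacobi) relation. The bracket $[X,Y]$ is the sum over all ways of gluing a leg of $X$ to a leg of $Y$, with coefficient $\omega(x,y)$ if these legs have labels $x$ and $y$.

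The Johnson homomorphism $\tau\colon\ft\to\fh$ is an $\Sp_{2g}(\bZ)$-equivariant map of graded Lie algebras. The following is all that we need to know about the Torelli group.

\begin{theorem}[Johnson, Morita, Hain]\label{thm:low}
For $g\geq3$ the map $\tau\colon\ft_1\to\fh_1=\Lambda^3H$ is an isomorphism. For $g\geq6$ the kernel of $\tau\colon\ft_2\to\fh_2$ is one-dimensional.\qed
\end{theorem}

The first statement is in \cite{Johnson}. The second follows from \cite{Morita,Hain}, and is recorded in \cite[Section 1 and Proposition 3.1]{MSS}. For a determination of $\ft_2$ by explicit relations in the Torelli group, see \cite[Theorem B]{FMS}.

\subsection{Invariant theory}
Identify $H$ with $H^\vee$ using $\omega$. A perfect matching of $\{1,\ldots,m\}$ determines up to sign an invariant in $H^{\otimes m}$, by placing $\omega$ on each pair. The first and second fundamental theorems say that these form a basis of $(H^{\otimes m})^{\Sp}$ when $m\leq2g$ \cite[Section 9.5]{Loday}.

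Let $H_{[r]}$ be the quotient of $H^{\otimes r}$ by the images of all the maps $H^{\otimes r-2}\to H^{\otimes r}$ which insert $\omega$, and put $\Phi_r(V)=(V\otimes H_{[r]})^{\Sp}$. Representations of $\Sp$ are semisimple, so $\Phi_r$ is exact.

\begin{lemma}\label{lem:invariants}\
\begin{enumerate}[(i)]
\item For $n,r\leq g$, the space $\Phi_r(H^{\otimes n})$ has a basis given by the perfect matchings of $n+r$ points in which no two of the last $r$ points are paired.
\item If $V$ is a non-zero subquotient of a sum of representations $H^{\otimes n}$ with $n\leq g$, then $\Phi_r(V)\neq0$ for some $r\leq g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the fundamental theorems and the exactness of invariants. For (ii), choose an irreducible summand of $V^\vee$ and the least $r$ for which it occurs in $H^{\otimes r}$. Then $r\leq g$, and the summand survives in $H_{[r]}$.
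\end{proof}

\subsection{Graphs}

\begin{definition}
A \emph{graph} consists of finitely many vertices, \emph{edges}, each joining two distinct vertices, and \emph{legs}, each attached to one vertex. The valence $\val(v)$ of each vertex, counting both edges and legs, must be at least $3$. The \emph{degree} of a graph is its number of edges, and its \emph{weight} is $\sum_v(\val(v)-2)$. An \emph{orientation} is an ordering of the set of all edges and legs, which we write as a word.

For a finite-dimensional vector space $U$, let $\cF(U)$ be spanned by the isomorphism classes of oriented graphs with legs labelled by vectors in $U$. We impose multilinearity in the labels, and the rule that permuting the word multiplies a graph by the sign of the permutation.
\end{definition}

A graph of weight $w$ has at most $w$ vertices and at most $3w$ legs. A graph with two parallel edges is zero in $\cF(U)$, as is a graph with two equally labelled legs at one vertex. A \emph{bridge} is an edge which lies on no cycle.

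To operate on an edge $e$ we first move it to the front of the word. To \emph{contract} $e$ we collapse it to a point and delete it from the word; the result is declared to be zero if $e$ has a parallel edge. When $U=H^\vee$ we may also \emph{cut} $e$, replacing it in both the graph and the word by two legs which are jointly labelled by $\omega$. As $\omega$ is skew, it does not matter which of these legs is put first.

Summing over all edges gives operators $\dcon$ and $\dcut$, which preserve weight and lower degree by one. On a graph without parallel edges, interchanging the order of operations at two different edges changes only the sign. Thus $\dcon$ and $\dcut$ are anticommuting differentials, and we set
\[\cF=(\cF(H^\vee),\dcon+\dcut).\]
Disjoint union, with concatenation of words, makes $\cF$ a dg algebra with an action of $\Sp$. As an algebra it is free graded-commutative on the span of the connected graphs. Here signs are governed by the length of the word, which is congruent modulo $2$ to degree plus weight.

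\section{Contracting edges: the vanishing theorem}\label{sec:contract}

In this section the differential is $\dcon$. Let $\cT(U)\subset\cF(U)$ be the subcomplex spanned by the trees, and $\cG(U)$ the subcomplex spanned by the connected graphs which are not trees.

\begin{theorem}\label{thm:vanishing}
For all $U$ and all $w\geq1$,
\begin{enumerate}[(i)]
\item $H_k(\cT(U))_w=0$ for $k\neq w-1$,
\item $H_k(\cG(U))_w=0$ for $k<w$.
\end{enumerate}
\end{theorem}

\subsection{Trees}\label{sec:trees}
Part (i) is classical, being the Koszulness of the commutative operad \cite{GK}. We include a proof because its contracting homotopy will be used again.

\begin{proof}[Proof of Theorem \ref{thm:vanishing} (i)]
A tree of weight $w$ has $n=w+2$ legs. Coinvariants for finite groups are exact, so it suffices to show that the complex $\cT_n$ of trees with legs numbered $1,\ldots,n$ has homology only in degree $n-3$. This is clear for $n=3$, so let $n\geq4$.

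Let $v$ be the vertex carrying leg $1$, and let $R$ be the set of edges and legs at $v$ which are not on the path beginning with leg $1$ and ending with leg $2$. Say that a tree has \emph{type I} if $R$ is a single edge, and \emph{type II} if $|R|\geq2$. These trees together span a subcomplex. Filter it by the length of the path, so that the differential $\partial$ of the associated graded contracts only the edges off the path.

For $\Gamma$ of type II, define $s\Gamma$ by moving $R$ to a new vertex, joined to $v$ by a new edge which is put first in the word. This is a bijection from type II to type I, whose inverse contracts the edge in $R$. Set $s=0$ on type I. If $\Gamma$ has type II then so does each term of $\partial\Gamma$, and
\begin{equation}\label{eq:homotopy}
\partial s\Gamma=\Gamma-s\partial\Gamma,
\end{equation}
where the first term comes from the new edge and the second from the old ones. Applying $s$ gives $s\partial(s\Gamma)=s\Gamma$. Hence $\partial s+s\partial$ is the identity on both types, and the subcomplex is acyclic.

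In the quotient $R$ is one of the legs $3,\ldots,n$, so $v$ has two legs and one edge, and contracting this edge gives zero. Deleting $v$ and regarding its edge as a leg identifies the quotient with a sum of $n-2$ copies of $\cT_{n-1}$, shifted up by one degree. The claim follows by induction.
\end{proof}

\subsection{Separating vertices}
Let $\Gamma$ be a connected graph, which we may assume has no parallel edges. Write $\Gamma-v$ for the result of removing a vertex $v$ together with its edges and legs. Call $v$ \emph{separating} if it carries at least two legs or if $\Gamma-v$ is disconnected.

\begin{lemma}\label{lem:separating}
Let $v$ be a vertex and $e$ an edge of $\Gamma$, and let $\bar v$ be the image of $v$ in $\Gamma/e$.
\begin{enumerate}[(i)]
\item If $v$ is not an end of $e$, then $\bar v$ is separating if and only if $v$ is.
\item If $v$ is separating, then so is $\bar v$.
\item Both ends of a bridge are separating.
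\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $(\Gamma/e)-\bar v=(\Gamma-v)/e$. In (ii) we may therefore suppose that $e$ joins $v$ to a vertex $u$, and also that $\Gamma-v$ is disconnected. Then $(\Gamma/e)-\bar v=\Gamma-v-u$ is disconnected unless $u$ is isolated in $\Gamma-v$. In that case $e$ is the only edge at $u$, so $u$, and hence $\bar v$, carries at least two legs. For (iii), an end of a bridge either has a second edge, in which case removing it disconnects $\Gamma$, or carries at least two legs.
\end{proof}

By (ii), the graphs having a separating vertex span a subcomplex $\cN\subset\cG=\cG(U)$.

\begin{lemma}[cf.~\cite{CGV,CGP}]\label{lem:acyclic}
The complex $\cN$ is acyclic.
\end{lemma}

\begin{proof}
Contracting an edge does not affect which of the other edges are bridges. Filtering by the number of non-bridges, we may therefore use the differential $\partial$ which contracts only bridges.

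A \emph{mark} is a pair $(v,f)$ of an edge $f$ which is not a bridge and a separating end $v$ of $f$. Every graph in $\cN$ has a mark. This is clear if it has no bridge. Otherwise, being connected and not a tree, it has a vertex where a bridge meets a non-bridge. By Lemma \ref{lem:separating}, contracting a bridge induces a bijection on marks. Averaging over marks thus exhibits $(\cN,\partial)$ as a retract of the corresponding complex of graphs with a chosen mark, and it suffices to contract the latter.

Given a mark $(v,f)$, let $K$ be the component of $\Gamma-v$ to which $f$ leads, and let $R$ consist of the legs at $v$ and the edges at $v$ which do not lead to $K$. Since $v$ is separating, either $R$ is a single edge, necessarily a bridge (type I), or $|R|\geq2$ (type II). Since $f$ is not a bridge, at least two edges join $v$ to $K$, and $\partial$ contracts none of them. So we may define $s$ as in Section \ref{sec:trees}, by moving $R$ to a new vertex. It is again a bijection from type II to type I, the differential $\partial$ again preserves type II, and the bridges of $s\Gamma$ are the new edge and the bridges of $\Gamma$. Hence \eqref{eq:homotopy} holds and $\partial s+s\partial=\mathrm{id}$.
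\end{proof}

\subsection{Deleting a vertex}

\begin{proof}[Proof of Theorem \ref{thm:vanishing} (ii)]
We use induction on $w$, for all $U$ at once. Let $\cG^\bullet$ be the complex defined like $\cG$ but using pairs $(\Gamma,v)$ of a graph and a vertex. By Lemma \ref{lem:separating} the pairs with $v$ separating span a subcomplex $\cN^\bullet$. Consider the maps
\[\cG\lra\cG^\bullet/\cN^\bullet\lra\cG/\cN,\qquad
\Gamma\longmapsto\sum_v(\val(v)-2)\,(\Gamma,v),\qquad(\Gamma,v)\longmapsto\Gamma.\]
Both are chain maps, the first because $\val(v)-2$ is additive when two vertices are merged. In weight $w$ their composite is $w$ times the quotient map, so is a quasi-isomorphism by Lemma \ref{lem:acyclic}. It is therefore enough to show that $(\cG^\bullet/\cN^\bullet)_w$ has no homology in degrees $<w$.

Filter this complex by $\val(v)$. The differential of the associated graded contracts only the edges not meeting $v$, so it preserves the number $a$ of edges and the number $\ell$ of legs at $v$. As $v$ is not separating, $\ell\leq1$ and $\Gamma-v$ is connected. Now delete $v$ and its legs, and turn each of its $a$ edges into a leg labelled by a new symbol $x$, leaving it in its place in the word. This identifies the summand indexed by $(a,\ell)$ with $U^{\otimes\ell}$ tensored with the summand of
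\[\cT(U\oplus\bQ x)_{w'}\oplus\cG(U\oplus\bQ x)_{w'},\qquad w'=w-(a+\ell-2)<w,\]
in which $x$ occurs $a$ times, shifted up by $a$ degrees. The inverse attaches the legs labelled $x$ to a new vertex. By (i) and the inductive hypothesis, the homology of this summand lies in degrees at least
\[(w'-1)+a=w+1-\ell\geq w.\qedhere\]
\end{proof}

\section{Cutting edges: the homology of the algebra of graphs}\label{sec:cut}

Let $\theta\in\cF_2$ be the graph with one vertex and four legs, labelled by $\omega\otimes\omega$. It is an invariant cycle of degree $0$.

\begin{proposition}[cf.~\cite{KRW,FNW}]\label{prop:cut}
Suppose that $g\geq6$ and $w\leq g/3$. Then
\begin{enumerate}[(i)]
\item $H_k(\cF)_w=0$ for $k\neq0$,
\item multiplication by $\theta$ is an injection $H_0(\cF)_{w-2}\to H_0(\cF)_w$,
\item the $\Sp$-invariants of $H_0(\cF)_2$ are spanned by $\theta$.
\end{enumerate}
\end{proposition}

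\begin{proof}
Filter $\cF$ by the number of vertices, so that the associated graded has differential $\dcut$. It suffices to prove the three statements for this differential: by (i) the spectral sequence then collapses in these weights, and (ii) and (iii) pass from the associated graded to $H_0(\cF)$. The graphs involved have at most $3w\leq g$ legs, so by Lemma \ref{lem:invariants} we may check (i) and (ii) after applying $\Phi_r$ for each $r\leq g$.

By the same lemma, $\Phi_r(\cF_w)$ is described by graphs whose legs carry no labels, but of which $r$ are numbered and the rest are matched in pairs. Regard each matched pair as a \emph{red} edge, possibly a loop, and call the original edges \emph{black}. A red edge occupies two letters of the word and carries the skew form $\omega$, so reversing or permuting red edges introduces no sign. An orientation thus amounts to an ordering of the black edges, and $\dcut$ is the signed sum over all ways of recolouring a black edge red.

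This complex splits according to the underlying uncoloured graph $\Gamma$, in which loops are allowed. The summand for $\Gamma$ is the $\mathrm{Aut}(\Gamma)$-coinvariants of the augmented chain complex of the simplex whose vertices are the non-loop edges of $\Gamma$. It is acyclic if there is such an edge, and otherwise is $\bQ$ in degree $0$. This proves (i), and shows that the homology has a basis given by the graphs all of whose edges are red loops.

Multiplication by $\theta$ adds a disjoint vertex with two loops. This is injective on the basis, proving (ii). For $r=0$ and $w=2$ that vertex is the only basis element, proving (iii).
\end{proof}

\section{Counting components: finishing the proof of Theorem \ref{athm:main}}

For $g<6$ only weights $\leq1$ are at issue, where Theorem \ref{athm:main} is automatic and Theorem \ref{athm:johnson} is part of Theorem \ref{thm:low}. We therefore assume that $g\geq6$.

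\subsection{A Koszul Lie algebra of derivations}
Filter $\cF$ by the number $p$ of components. Cutting a bridge raises $p$ by one, and all other terms of the differential preserve it. Let $\cC$ be the complex of connected graphs, whose differential contracts edges and cuts non-bridges. We obtain a multiplicative spectral sequence
\begin{equation}\label{eq:ss}
E^1=\Sym(H_*(\cC))\Longrightarrow H_*(\cF),
\end{equation}
where $\Sym$ denotes the free graded-commutative algebra. Its differential $d^r$ preserves weight, lowers degree by $1$, and raises $p$ by $r$.

The forests span a dg subalgebra of $\cF$. Its spectral sequence maps to \eqref{eq:ss} and has first page $\Sym(H_*(\cT))$, where $\cT=\cT(H^\vee)\subset\cC$. By Theorem \ref{thm:vanishing} (i) all classes in $H_*(\cT)$ are odd, so this page is an exterior algebra. The following is well known; we check the signs.

\begin{lemma}\label{lem:forests}
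There is an equivariant isomorphism $H_*(\cT)\cong\fh^\vee$ which identifies $(\Sym(H_*(\cT)),d^1)$ with the Chevalley--Eilenberg complex $\Lambda^*\fh^\vee$.
\end{lemma}

\begin{proof}
Pair $\cF(H^\vee)$ with $\cF(H)$ by summing over isomorphisms of graphs. The transpose of contracting an edge is splitting a vertex, and the transpose of cutting an edge is gluing two legs using $\omega$. The trees of weight $w$ and degree $w-1$ are the trivalent ones. Thus $H_*(\cT)^\vee$ is spanned by oriented trivalent trees labelled by $H$, modulo the sums of the three splittings of a $4$-valent vertex, and $d^1$ is dual to gluing. This is the description in Section \ref{sec:johnson}, except that orientations appear in place of cyclic orders.

Given cyclic orders, draw the tree in the plane and list its edges and legs as they are first met on walking around it. Starting at a vertex gives a word $P_1P_2P_3$, with one subword of odd length for each branch. This orientation is unchanged by rotating the branches, and changes sign if the cyclic order at that vertex is reversed. Starting at the two ends of an edge $e$ gives words $eAB$ and $eBA$ with $A$ and $B$ of even length, so the choice of vertex does not matter.

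The three splittings of a vertex with branches $P_1,\ldots,P_4$ have orientation
\[eP_1P_2P_3P_4=eP_2P_3P_1P_4=eP_3P_1P_2P_4,\]
so their sum is the Jacobi relation. Finally, gluing the legs $l$ and $l'$ of trees with words $lA$ and $l'B$ turns $lAl'B=ll'AB$ into $eAB$, which is the word of the glued planar tree.
\end{proof}

\begin{proposition}\label{prop:l}
There is an $\Sp$-invariant graded Lie subalgebra $\fl\subset\fh$ with $\fl_1=\fh_1$, and there are equivariant isomorphisms
\[H^p(\fl)_w\cong H_{w-p}(\cF)_w\qquad\text{for }w\leq g/3\]
which are compatible with products. In particular $\fl$ is Koszul in weight $\leq g/3$.
\end{proposition}

\begin{proof}
Filtering $\cC/\cT$ by the number of legs gives $\cG(H^\vee)$ as associated graded, so by Theorem \ref{thm:vanishing} (ii) we have $H_k(\cC/\cT)_w=0$ for $k<w$. Hence
\begin{equation}\label{eq:onto}
H_k(\cT)_w\lra H_k(\cC)_w\quad\text{is onto for }k<w.
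\end{equation}
Define $\fl\subset\fh$ by letting $\fl^\vee$ be the image of $\fh^\vee=H_*(\cT)\to H_*(\cC)$. As $\cT$ and $\cC$ agree in weight $1$, we have $\fl_1=\fh_1$. By Lemma \ref{lem:forests} there is a map of dg algebras $\Lambda^*\fh^\vee\to(E^1,d^1)$ with image $\Lambda^*\fl^\vee$. This says that $\fl$ is a Lie subalgebra of $\fh$, with Chevalley--Eilenberg complex $(\Lambda^*\fl^\vee,d^1)$. Note that $(\Lambda^p\fl^\vee)_w$ lies in degree $w-p$.

We claim that $H_*(\cC)_w=\fl^\vee_w$ for $1\leq w\leq g/3$. Suppose that this holds in smaller weights. Then in weight $w$ the part of $E^1$ with $p\geq2$ lies in degrees $\leq w-2$. A class in $H_k(\cC)_w$ with $k\geq w$ therefore supports no differential, and it is not hit by one since it has $p=1$. As $H_k(\cF)_w=0$ by Proposition \ref{prop:cut} (i), the class is zero. Together with \eqref{eq:onto} this proves the claim.

Thus $E^1=\Lambda^*\fl^\vee$ in weights $w\leq g/3$. The degree $w-p$ determines $p$, so $d^r=0$ for $r\geq2$ and there are no extension problems. This gives the isomorphisms, and Koszulness follows from Proposition \ref{prop:cut} (i).
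\end{proof}

\subsection{Comparison with the Torelli Lie algebra}
Use $\tau$ to identify $\ft_1$ with $\fl_1$. Since $\ft$ is generated in weight $1$, the map $\tau$ takes values in $\fl$. The space $\ft_2$ is an $\Sp_{2g}(\bZ)$-equivariant quotient of $\Lambda^2\Lambda^3H$, so by Zariski density it is a representation of $\Sp$. By Theorem \ref{thm:low} the kernel of $\tau$ on $\ft_2$ is a line, necessarily a trivial representation, so we may choose an invariant functional $\rho\colon\ft_2\to\bQ$ which is non-zero on it.

For $x,y\in\ft_1=\fl_1$ put $c(x,y)=\rho([x,y])$, using the bracket of $\ft$. This is an invariant $2$-cochain of weight $2$ on $\fl$, and is a cocycle because there are no $3$-cochains of that weight. Let $\tilde\fl=\fl\oplus\bQ$ be the corresponding central extension, with $\bQ$ in weight $2$. Extending $\rho$ by zero, we obtain a map of Lie algebras
\[\tilde\tau=(\tau,\rho)\colon\ft\lra\tilde\fl,\]
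which is bijective in weight $1$ and injective in weight $2$.

\begin{lemma}\label{lem:extension}
The Lie algebra $\tilde\fl$ is Koszul in weight $\leq g/3$.
\end{lemma}

\begin{proof}
An element of $\Lambda^2\ft_1$ whose bracket spans the kernel of $\tau$ on $\ft_2$ is a $2$-cycle of $\fl$ on which $c$ is non-zero. So by Propositions \ref{prop:l} and \ref{prop:cut} (iii), the class of $c$ is a non-zero multiple of $\theta$. For $w\leq g/3$ and $p\neq w$ consider the Gysin sequence
\[H^p(\fl)_w\lra H^p(\tilde\fl)_w\lra H^{p-1}(\fl)_{w-2}\overset{c}\lra H^{p+1}(\fl)_w.\]
Its first term vanishes. Its last map is injective: the source vanishes unless $p=w-1$, and then Proposition \ref{prop:cut} (ii) applies. Hence $H^p(\tilde\fl)_w=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{athm:main} and \ref{athm:johnson}]
We show that $\tilde\tau$ is bijective in weights $w\leq g/3$, by the usual argument with $H_1$ and $H_2$ (cf.~\cite[Section 2]{MSS}). It is onto because $H_1(\tilde\fl)_w=0$ for $2\leq w\leq g/3$, so it is bijective for $w\leq2$. Let $3\leq w\leq g/3$, and suppose that it is bijective in smaller weights. Then the cokernel $M$ of the Chevalley--Eilenberg boundary $\Lambda^3\to\Lambda^2$ in weight $w$ is the same for $\ft$ as for $\tilde\fl$, and the bracket gives maps
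\[M\lra\ft_w\overset{\tilde\tau}\lra\tilde\fl_w.\]
The first is onto, and the composite has kernel $H_2(\tilde\fl)_w=0$. So $\tilde\tau$ is injective in weight $w$, completing the induction.

Lie algebra homology in weight $w$ depends only on the weights $\leq w$, so Theorem \ref{athm:main} follows from Lemma \ref{lem:extension}. Theorem \ref{athm:johnson} follows because $\tilde\fl\to\fh$ is injective outside weight $2$.
\end{proof}

\subsection{Variants}\label{sec:variants}
Let $\ft_g^1$ and $\ft_g$ be the analogues of $\ft_{g,1}$ for a closed surface $\Sigma_g$ with and without a marked point. Let $\fu_{g,1}$, $\fu_g^1$, and $\fu_g$ be the Lie algebras of the pro-unipotent radicals of the relative completions of the three mapping class groups. For completeness we recall how \cite[Proposition 3.4]{KRW} passes to these, omitting $\GrLCS$ from the notation. Here, and only here, we use the following exact sequences of Hain \cite[Theorems 3.4 and 4.10, Proposition 3.6, Section 13]{Hain}, valid for $g\geq3$.
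\begin{enumerate}[(a)]
\item Each of $\ft_{g,1}\to\ft_g^1$, $\ft_{g,1}\to\fu_{g,1}$, $\ft_g^1\to\fu_g^1$, and $\ft_g\to\fu_g$ is a central extension by $\bQ$ in weight $2$.
\item The map $\pi\colon\ft_g^1\to\ft_g$ is onto, and its kernel is the graded Lie algebra $\fp$ of $\pi_1(\Sigma_g)$. The preimage of $\fp$ in $\ft_{g,1}$ is the graded Lie algebra of the fundamental group of the unit tangent bundle of $\Sigma_g$.
\end{enumerate}

\begin{corollary}
The graded Lie algebras $\ft_g^1$, $\ft_g$, $\fu_{g,1}$, $\fu_g^1$, and $\fu_g$ are all Koszul in weight $\leq g/3$.
\end{corollary}

\begin{proof}
An extension $\tilde\fg\to\fg$ as in (a) has a Gysin sequence $H^{p-2}(\fg)_{w-2}\to H^p(\fg)_w\to H^p(\tilde\fg)_w$. By induction on $w$, if $\tilde\fg$ is Koszul in a range of weights then so is $\fg$. It remains to pass from $\ft_g^1$ to $\ft_g$.

The one-relator Lie algebra $\fp$ has $H^2(\fp)=\bQ$ and no higher cohomology \cite{Labute67,Labute70}, so the Hochschild--Serre spectral sequence gives an $H^*(\ft_g)$-linear map $\pi_!\colon H^*(\ft_g^1)\to H^{*-2}(\ft_g)$. Let $e$ be the class of the extension $\ft_{g,1}\to\ft_g^1$. By (b) the restriction of this extension to $\fp$ is generated in weight $1$, so does not split, and hence $\pi_!(e)$ is a non-zero scalar. The formula $\pi_!(e\cdot\pi^*x)=\pi_!(e)\,x$ shows that $\pi^*\colon H^*(\ft_g)\to H^*(\ft_g^1)$ is injective, which gives the result.
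\end{proof}

\end{document}
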